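\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\vp}{\varphi}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\wgt}{\operatorname{wt}}
\newcommand{\vt}{\hspace{1pt}\|\hspace{1pt}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[Short proofs of the comultiplication rules]
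{Short proofs of the comultiplication rules\\[0.2em]
for the double Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Molev found two rules for the coproduct of a double Schur function, and
used a Cauchy identity to show that the same coefficients govern products
of the dual Schur functions. We prove these results directly from the
definition by alternants. A single lemma, which expands a determinant
whose rows obey a two-term relation, produces the reverse tableaux, hook
tableaux and supertableaux of the theory. The bars in the second rule come
from an antisymmetrization argument which needs no involution on barred
tableaux. The second rule turns out to hold with no restriction on the
column lengths of the skew diagram.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:int}

Let $a=(a_i)_{i\in\ZZ}$ be a sequence of variables. The ring $\La(x\vt a)$
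of double symmetric functions is a polynomial algebra over $\QQ[a]$ in the
elements
\[
p_k(x\vt a)=\sum_{i\ge1}(x_i^k-a_i^k),\qquad k\ge 1,
\]
and the {\it double Schur functions\/} $s_\la(x\vt a)$ are a basis of it;
see Okounkov~\cite{o:ni}. They are stable versions of the factorial Schur
polynomials \cite[6th Variation]{m:sf}. Declaring the $p_k(x\vt a)$
primitive gives a $\QQ[a]$-algebra homomorphism $\Delta$ from
$\La(x\vt a)$ to its tensor square over $\QQ[a]$. The coefficients in
\begin{equation}\label{delta}
\Delta\big(s_\nu(x\vt a)\big)=\sum_{\la,\,\mu}
\wh c_{\la\mu}^{\;\nu}(a)\,s_\la(x\vt a)\ot s_\mu(x\vt a)
\end{equation}
are known as the {\it dual Littlewood--Richardson polynomials\/}.

The main result of Molev's paper \cite{m:cr} is the calculation of these
polynomials in two ways. His first rule \cite[Corollary~4.4]{m:cr} involves
the classical Littlewood--Richardson coefficients and two kinds of hook
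tableaux. His second rule \cite[Theorem~4.6]{m:cr} is a sum over barred
supertableaux. He also proves the Cauchy identity
\begin{equation}\label{cauchy}
\prod_{i,\,j\ge1}\frac{1-a_iy_j}{1-x_iy_j}
=\sum_\la s_\la(x\vt a)\,\wh s_\la(y\vt a)
\end{equation}
and a skew version of it, and identifies the $\wh c_{\la\mu}^{\;\nu}(a)$
with the structure constants of the {\it dual Schur functions\/}
$\wh s_\la(y\vt a)$ \cite[Theorems~3.1, 3.4 and 4.3]{m:cr}. We give short
proofs of all these statements. The two rules are
Theorems~\ref{thm:first} and \ref{thm:second} below.

The arguments of \cite{m:cr} rest on several substantial results. Both
rules use the multiparameter supersymmetric Schur functions of Olshanski,
Regev and Vershik~\cite{orv:fs}. The first also uses two
Jacobi--Trudi-type formulas and a duality for the $\wh s_\la$, together
with the determinantal formulas for flagged Schur functions~\cite{w:fs}.
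The second quotes the rule of Molev and Sagan \cite{ms:lr}, \cite{m:lr}.
That rule and the skew Cauchy identity are obtained there from Okounkov's
vanishing theorem and an interpolation recurrence.

We assume none of this. We only need the Cauchy--Binet formula and basic
facts about ordinary Schur functions from \cite[Chapter~I]{m:sfh}. We write
$s_\la(x\vt a)$ as a determinant whose $i$-th row is the member $f_k$ of a
fixed family with $k=i-\la_i$. A substitution
\[
f_k\mapsto f_k+w_k\,f_{k+1}
\]
removes a vertical strip from $\la$, and its inverse removes a horizontal
strip (Lemma~\ref{lem:strip}). Such substitutions arise when we multiply by
one factor of the Cauchy kernel, when we set one parameter $a_r$ to zero,
and when we cancel one linear factor of a generating series. Iterating them
gives, respectively, the skew Cauchy identity, both kinds of hook tableaux,
and the supertableaux.

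The remaining step is the case of the Molev--Sagan rule which supplies the
bars. Here the closest work is that of Kreiman \cite{k:elr}, \cite{k:pf},
who extended Stembridge's proof \cite{s:cp} of the Littlewood--Richardson
rule by constructing involutions on hatted or barred tableaux. We borrow
from these papers the plan of antisymmetrizing and looking at the first
failure of the lattice condition. The simplification is to leave all
factors after that failure unexpanded. Their sum is symmetric in two
variables, and this is enough for the cancellation.

Several of our tools are well known. Lemma~\ref{lem:strip} is the classical
evaluation of the minors of a bidiagonal matrix and its inverse, a one-step
case of the lattice path method \cite{gv:bd}. For a related use of
determinants in a branching rule see \cite[Proposition~A.1]{kv:eq}.
Proposition~\ref{prop:det} presents $s_\la(x\vt a)$ as a multi-Schur
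function in the sense of Lascoux~\cite{l:sf}. The shifted powers $u_k$,
their orthogonality and their shift relation appear in Bump, Hardt and
Scrimshaw \cite[Section~2]{bhs:bf}. Short determinantal proofs of
identities like \eqref{cauchy} are given by Itoh~\cite{i:st},
Olshanski~\cite{o:im} and Goltsblat~\cite{g:nv}. Our proof of
\eqref{cauchy} is a variant of theirs, and we claim no gain at that point.

More general skew Cauchy identities were obtained from the six vertex model
by Naprienko~\cite{n:ff} and from a deformed boson--fermion correspondence
in \cite{bhs:ff}. The coproduct was placed in back stable Schubert calculus
by Lam, Lee and Shimozono~\cite{lls:bs}. For positivity, which we do not
address, see Anderson~\cite{a:se} and Chou and Yu~\cite{cy:pc}.

\section{Double Schur functions}
\label{sec:def}

\subsection{Definitions and preliminaries}

Our notation follows \cite{m:cr} and \cite{m:sfh}. The box $\al=(i,j)$ lies
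in row $i$ and column $j$ and has content $c(\al)=j-i$. A horizontal
(vertical) strip is a skew diagram with no two boxes in the same column
(row). In a {\it reverse tableau\/} the entries are positive integers, the
rows are weakly decreasing and the columns are strictly decreasing.

An element of $\La(x\vt a)$ is a sequence of symmetric polynomials
$P_n(x_1,\dots,x_n)$ over $\QQ[a]$, of bounded degree in $x$, such that
$P_n$ becomes $P_{n-1}$ at $x_n=a_n$. When $n$ is fixed, we put
$(z\vt a)^r=(z-a_n)(z-a_{n-1})\cdots(z-a_{n-r+1})$, so that
\begin{equation}\label{step}
z\,(z\vt a)^{n-k}=(z\vt a)^{n-k+1}+a_k\,(z\vt a)^{n-k},\qquad k\le n.
\end{equation}
In $n$ variables, the double Schur function is
\begin{equation}\label{alt}
s_\la(x\vt a)=
\frac{\det\big[(x_i\vt a)^{\la_j+n-j}\big]_{i,j=1}^n}
{\prod_{i<j}(x_i-x_j)}
\end{equation}
if $\ell(\la)\le n$, and zero otherwise. Compatibility with $x_n=a_n$ is
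seen by expanding along the last row. The top degree components of
$p_k(x\vt a)$ and $s_\la(x\vt a)$ are the ordinary power sums and Schur
functions. Hence the former are free generators and the latter form a
basis. Likewise, in $n$ variables the polynomials \eqref{alt} with
$\ell(\la)\le n$ are linearly independent.

\subsection{Removal of strips}

Consider a family $f=(f_k)$ of row vectors of length $N$ over a commutative
ring, indexed by the integers $k\le N$, and put $f_{N+1}=0$. For
$\ell(\la)\le N$ let $D_\la(f)$ be the determinant with the rows
$f_{1-\la_1},\dots,f_{N-\la_N}$.

\begin{lem}\label{lem:strip}
Suppose that $g_k=f_k+w_kf_{k+1}$ for all $k\le N$, where the $w_k$ are
scalars. Then
\begin{align}
D_\la(g)&=\sum_{\la/\mu\ \text{\rm vertical strip}}
D_\mu(f)\prod_{\al\in\la/\mu}w_{-c(\al)},\label{ver}\\
D_\la(f)&=\sum_{\la/\mu\ \text{\rm horizontal strip}}
D_\mu(g)\prod_{\al\in\la/\mu}(-w_{-c(\al)}).\label{hor}
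\end{align}
\end{lem}

\begin{proof}
In row $i$ of $\la/\mu$ the numbers $-c(\al)$ run from $i-\la_i$ to
$i-\mu_i-1$. Expanding $D_\la(g)$ by linearity in the rows gives one term
for each sequence $\mu$ with $\mu_i\in\{\la_i,\la_i-1\}$. If $\mu$ is not a
partition, then two adjacent rows coincide or the last row is $f_{N+1}=0$.
The other terms give \eqref{ver}.

Next put $k_i=i-\la_i$ and $k_{N+1}=N+1$. Iterating $f_k=g_k-w_kf_{k+1}$ we
get
\[
f_{k_i}=\sum_{k_i\le q<k_{i+1}}(-w_{k_i})\cdots(-w_{q-1})\,g_q
+\text{a multiple of }f_{k_{i+1}}.
\]
Substitute this into row $i$ of $D_\la(f)$ for $i=1,\dots,N$ in turn. The
last summand can be dropped each time, as it is proportional to the next
row or is zero. With $q=i-\mu_i$, the range of summation is
$\la_i\ge\mu_i\ge\la_{i+1}$. This gives \eqref{hor}.
\end{proof}

\subsection{A determinant formula}

Call a family $f=(f_k)_{k\in\ZZ}$ of Laurent series in $z^{-1}$
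{\it monic\/} if $f_k=z^{-k}+\text{lower powers of }z$. We define
$D_\la(f)$ by replacing each series with the row of its coefficients at
$z^{-1},\dots,z^{-N}$. The row of $f_{N+1}$ is zero, so
Lemma~\ref{lem:strip} applies. The row of $f_N$ is $(0,\dots,0,1)$, so
$D_\la(f)$ does not depend on $N\ge\ell(\la)$, and $D_\varnothing(f)=1$.

Let $u=(u_k)$ be the monic family with $u_0=1$ and $u_{k-1}=(z-a_k)\,u_k$.
Thus,
\[
u_{-k}=(z-a_0)(z-a_{-1})\cdots(z-a_{1-k}),\qquad
u_k=\frac1{(z-a_1)\cdots(z-a_k)}\qquad(k\ge1).
\]
We also need the series
\[
H(z)=\exp\sum_{k\ge1}\frac{p_k(x\vt a)}{k\,z^k}
=\prod_{i\ge1}\frac{z-a_i}{z-x_i}.
\]
The definition of $\Delta$ says precisely that $\Delta(H)=H\ot H$.

\begin{prop}\label{prop:det}
We have $s_\la(x\vt a)=D_\la(Hu)$.
\end{prop}

\begin{proof}
Take $n=N\ge\ell(\la)$ variables and let $Q(z)=(z-x_1)\cdots(z-x_n)$. For
$k\le n$ we have $Hu_k=(z\vt a)^{n-k}/Q(z)$. By partial fractions, for
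$j\ge1$ the coefficient of $z^{-j}$ in this series is
\[
\sum_{r=1}^n(x_r\vt a)^{n-k}\,\frac{x_r^{\,j-1}}{Q'(x_r)}.
\]
So $D_\la(Hu)$ is the numerator of \eqref{alt} times a determinant
independent of $\la$. It remains to note that
$D_\varnothing(Hu)=1=s_\varnothing(x\vt a)$.
\end{proof}

Let $S_\la\in\La(x\vt a)$ be the image of the ordinary Schur function
$s_\la$ under $p_k\mapsto p_k(x\vt a)$. This map takes $\sum h_kz^{-k}$ to
$H(z)$, so the classical formula $s_\la=\det[h_{\la_i-i+j}]$ reads
\begin{equation}\label{jt}
S_\la=D_\la\big((Hz^{-k})_{k\in\ZZ}\big).
\end{equation}

\section{Cauchy identities and dual Schur functions}
\label{sec:dua}

\subsection{The Cauchy identity}

For $k\le N$ define a power series in $t$ by
\[
A_k(t)=\frac{t^{N-1}}{u_{k-1}(1/t)}=
\begin{cases}
t^{N-k}\big/\big((1-a_0t)(1-a_{-1}t)\cdots(1-a_kt)\big),&k\le0,\\[0.3em]
t^{N-k}\,(1-a_1t)\cdots(1-a_{k-1}t),&k\ge1.
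\end{cases}
\]
The dual Schur function of \cite{m:cr} in the variables $y_1,\dots,y_N$ is
\begin{equation}\label{dualt}
\wh s_\la(y\vt a)=
\frac{\det\big[A_{j-\la_j}(y_i)\big]_{i,j=1}^N}{\prod_{i<j}(y_i-y_j)}
\end{equation}
if $\ell(\la)\le N$, and zero otherwise. Identities involving $y$ are
understood as identities of formal power series in $y$.

\begin{thm}\label{thm:cauchy}
The Cauchy identity \eqref{cauchy} holds.
\end{thm}

\begin{proof}
The series $u_k/u_{l-1}$ is a polynomial if $k<l$, and has leading term
$z^{l-k-1}$ in any case. So its coefficient at $z^{-1}$ is $\delta_{kl}$.
For $1\le j\le N$, triangularity gives an expansion
\[
z^{j-1}H(z)=\sum_{k\le N}\frac{b_{kj}}{u_{k-1}(z)}.
\]
Multiplying by $u_k$ and extracting the coefficient of $z^{-1}$, we see
that $b_{kj}$ is the coefficient of $z^{-j}$ in $Hu_k$. At $z=1/y_i$ the
expansion becomes $y_i^{N-j}H(1/y_i)=\sum_kA_k(y_i)\,b_{kj}$. The sequences
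$k_1<\dots<k_N\le N$ are exactly those of the form $k_j=j-\la_j$, so the
Cauchy--Binet formula gives
\[
\prod_{i<j}(y_i-y_j)\,\prod_{i=1}^NH(1/y_i)
=\sum_{\ell(\la)\le N}\det\big[A_{j-\la_j}(y_i)\big]\,D_\la(Hu).
\]
By Proposition~\ref{prop:det}, this is \eqref{cauchy} for $y_1,\dots,y_N$.
It also shows that the functions \eqref{dualt} are compatible with setting
$y_N=0$, and so we may let $N\to\infty$.
\end{proof}

\subsection{Combinatorial presentation}

For a skew diagram $\nu/\mu$ put
\begin{equation}\label{tab}
\wh s_{\nu/\mu}(y\vt a)=\sum_T\prod_{\al\in\nu/\mu}
\Bigg(\frac{y_{T(\al)}}{1-a_{-c(\al)}\,y_{T(\al)}}
\prod_{j<T(\al)}\frac{1-a_{1-c(\al)}\,y_j}{1-a_{-c(\al)}\,y_j}\Bigg),
\end{equation}
where $T$ runs over the reverse tableaux of shape $\nu/\mu$.

\begin{thm}\label{thm:skew}
Every partition $\mu$ satisfies
\[
s_\mu(x\vt a)\prod_{i,\,j\ge1}\frac{1-a_{i-\mu_i}\,y_j}{1-x_i\,y_j}
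=\sum_{\nu\supseteq\mu}s_\nu(x\vt a)\,\wh s_{\nu/\mu}(y\vt a).
\]
In particular, $\wh s_{\nu/\varnothing}(y\vt a)=\wh s_\nu(y\vt a)$.
\end{thm}

\begin{proof}
We may work with $x_1,\dots,x_n$ and $y_1,\dots,y_N$, where
$n\ge\ell(\mu)$. Put
$K_\mu(t)=\prod_{i=1}^n(1-a_{i-\mu_i}t)/(1-x_it)$. Define rows
$f_k=(f_{k1},\dots,f_{kn})$ over $\QQ[a][[t]]$ by $f_{n+1}=0$ and
\[
\frac{(z\vt a)^{\mu_j+n-j}}{1-tz}=\sum_{k\le n}f_{kj}\,(z\vt a)^{n-k},
\]
where the left hand side is expanded in powers of $t$. By \eqref{alt} and
the Cauchy--Binet formula,
\[
s_\mu(x\vt a)\prod_{i=1}^n(1-x_it)^{-1}=\sum_\nu D_\nu(f)\,s_\nu(x\vt a).
\]
Multiplying the definition of $f_{kj}$ by $1-tz$ and using \eqref{step}, we
find
\[
f_{kj}-\frac{t}{1-a_kt}\,f_{k+1,j}=\frac{\delta_{k,\,j-\mu_j}}{1-a_kt}.
\]
Call the right hand side $g_{kj}$. Then
$D_\rho(g)=\delta_{\rho\mu}\prod_i(1-a_{i-\mu_i}t)^{-1}$, so \eqref{hor}
gives
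\begin{equation}\label{pieri}
K_\mu(t)\,s_\mu(x\vt a)=\sum_{\nu/\mu\ \text{horizontal strip}}
s_\nu(x\vt a)\prod_{\al\in\nu/\mu}\frac{t}{1-a_{-c(\al)}\,t}.
\end{equation}
For $\la\supseteq\mu$, telescoping along the rows gives
\begin{equation}\label{tel}
K_\mu(t)=K_\la(t)\prod_{\al\in\la/\mu}
\frac{1-a_{1-c(\al)}\,t}{1-a_{-c(\al)}\,t}.
\end{equation}
Now multiply $s_\mu(x\vt a)$ by $K_\mu(y_N),\dots,K_\mu(y_1)$ in this
order. At the step $y_j$ use \eqref{tel} and \eqref{pieri} for the current
diagram $\la$, and write $j$ in the added boxes. This builds each reverse
tableau once. A box receives the first fraction in \eqref{tab} when it is
added, and one factor of the inner product at every later step. The last
claim follows by comparison with Theorem~\ref{thm:cauchy}.
\end{proof}

\subsection{Expansions in terms of Schur functions}

Let $\mu\subseteq\la$ both have $d$ diagonal boxes. Then $\la/\mu$ consists
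of an upper part with $m(\la/\mu)$ boxes in the first $d$ rows, and a lower
part with $n(\la/\mu)$ boxes in the first $d$ columns. The two parts share
no row or column. The {\it hook\/} and {\it dual hook tableaux\/} of
\cite{m:cr} are the fillings $T$ of $\la/\mu$ by integers subject to the
following conditions.
\[
\begin{array}{l|c|c|c}
&\text{along rows}&\text{down columns}&\text{range of }T(i,j)\\ \hline
\text{hook, upper part}&\le&<&[\,i-\mu_i,\ 0\,]\\
\text{hook, lower part}&>&\ge&[\,1,\ \mu'_j-j+1\,]\\
\text{dual hook, upper part}&>&\ge&[\,i-\la_i+1,\ 0\,]\\
\text{dual hook, lower part}&\le&<&[\,1,\ \la'_j-j\,]
\end{array}
\]
Let $\vp_{\la/\mu}(a)$ and $\psi_{\la/\mu}(a)$ be the sums of
$\prod_\al a_{T(\al)}$ over the hook and the dual hook tableaux,
respectively. For all other pairs $\la,\mu$ both are taken to be zero.

Let $I_k$ be the set of those $r$ for which $a_r$ occurs in $u_k$. It is
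$\{k+1,\dots,0\}$ for $k<0$, empty for $k=0$, and $\{1,\dots,k\}$ for
$k>0$. Given the monotonicity conditions, the last column of the table is
equivalent to
\begin{equation}\label{flag}
T(\al)\in I_{-c(\al)}\qquad\text{for all }\al\in\la/\mu.
\end{equation}
Indeed, both prescribe the same signs. The remaining bounds agree at one
box of each row or column, and monotonicity propagates either bound from
that box to the others. In the four lines of the table, this box is the
first in its row, the top of its column, the last in its row, and the
bottom of its column.

\begin{thm}\label{thm:hook}
We have
\[
s_\la(x\vt a)=\sum_\mu(-1)^{m(\la/\mu)}\,\psi_{\la/\mu}(a)\,S_\mu,
\qquad
S_\la=\sum_\mu(-1)^{n(\la/\mu)}\,\vp_{\la/\mu}(a)\,s_\mu(x\vt a).
\]
\end{thm}

\begin{proof}
Fix $N\ge\max(\la_1,\ell(\la))$. We replace the parameters in $u$ by zeros,
leaving $H$ untouched. By Proposition~\ref{prop:det} and \eqref{jt}, this
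changes $D_\mu(Hu)$ from $s_\mu(x\vt a)$ to $S_\mu$. The $a_r$ with
$r\le-N$ or $r>N$ may be replaced at once, since they do not occur in
$u_{i-\mu_i}$ for $\mu\subseteq\la$ and $i\le N$. Replace the others one at
a time, in the order
\[
a_{1-N},\dots,a_{-1},a_0,\quad a_N,\dots,a_2,a_1.
\]
Let $v$ and $v^\circ$ be the families just before and just after $a_r$ is
replaced. Put $w_k=-a_r$ if $r\in I_k$, and $w_k=0$ otherwise. Then
\begin{equation}\label{kill}
v_k=v^\circ_k+w_k\,v^\circ_{k+1}\quad\text{if }r\le0,\qquad\quad
v^\circ_k=v_k+w_k\,v_{k+1}\quad\text{if }r\ge1.
\end{equation}
This is clear for $r\notin I_k$. If $k<r\le0$, then
$v_k=(1-a_r/z)\,v^\circ_k$, and $v^\circ_{k+1}=v^\circ_k/z$ because
$a_{k+1}$ is zero in $v^\circ$. If $1\le r\le k$, then
$v^\circ_k=(1-a_r/z)\,v_k$, and $v_{k+1}=v_k/z$ because $a_{k+1}$ is zero
in $v$.

Multiply \eqref{kill} by $H$ and apply Lemma~\ref{lem:strip} at each step,
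starting from $s_\la(x\vt a)$. For $r=1-N,\dots,0$ we remove a vertical
strip with weight $-a_r$ per box. Then for $r=N,\dots,1$ we remove a
horizontal strip with weight $a_r$ per box. Write $r$ in the removed boxes.
The total weight is nonzero exactly when \eqref{flag} holds, so no diagonal
box is removed. Since earlier strips lie further out, the resulting
fillings are exactly the dual hook tableaux. This proves the first formula.

Now start from $S_\la$ and go through the same relations backwards. For
$r=1,\dots,N$ we remove a vertical strip with weight $-a_r$ per box, and
then for $r=0,\dots,1-N$ a horizontal strip with weight $a_r$ per box,
again subject to \eqref{flag}. These fillings are the hook tableaux, and
the second formula follows.
\end{proof}

Dualizing, we recover \cite[Theorems~3.17 and 3.20]{m:cr}.

\begin{cor}
We have
\begin{align*}
\wh s_\mu(y\vt a)&=\sum_\la(-1)^{n(\la/\mu)}\,\vp_{\la/\mu}(a)\,s_\la(y),\\
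s_\mu(y)&=\sum_\la(-1)^{m(\la/\mu)}\,\psi_{\la/\mu}(a)\,\wh s_\la(y\vt a).
\end{align*}
\end{cor}

\begin{proof}
By the classical Cauchy identity, the product in \eqref{cauchy} also equals
$\sum_\la S_\la\,s_\la(y)$. Use Theorem~\ref{thm:hook} to compare the
coefficients of $s_\mu(x\vt a)$, and then those of $S_\mu$.
\end{proof}

\section{Dual Littlewood--Richardson polynomials}
\label{sec:dlr}

\subsection{Products of dual Schur functions and the first rule}

\begin{thm}\label{thm:prod}
For all partitions $\la$ and $\mu$,
\[
\wh s_\la(y\vt a)\,\wh s_\mu(y\vt a)
=\sum_\nu\wh c_{\la\mu}^{\;\nu}(a)\,\wh s_\nu(y\vt a).
\]
\end{thm}

\begin{proof}
The left hand side $\Pi=\prod_jH(1/y_j)$ of \eqref{cauchy} satisfies
$\Delta(\Pi)=\Pi\ot\Pi$. Take the coefficient of
$s_\la(x\vt a)\ot s_\mu(x\vt a)$.
\end{proof}

Write $c_{\pi\si}^{\,\ga}$ for the classical Littlewood--Richardson
coefficients.

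\begin{thm}\label{thm:first}
For all partitions $\la$, $\mu$ and $\nu$,
\[
\wh c_{\la\mu}^{\;\nu}(a)=\sum_{\pi,\,\si,\,\ga}
(-1)^{n(\pi/\la)+n(\si/\mu)+m(\nu/\ga)}\,c_{\pi\si}^{\,\ga}\,
\vp_{\pi/\la}(a)\,\vp_{\si/\mu}(a)\,\psi_{\nu/\ga}(a).
\]
This polynomial vanishes unless $\nu$ contains both $\la$ and $\mu$.
\end{thm}

\begin{proof}
The map $p_k\mapsto p_k(x\vt a)$ respects the coproducts, so
$\Delta(S_\ga)=\sum c_{\pi\si}^{\,\ga}\,S_\pi\ot S_\si$ by the
corresponding formula for Schur functions \cite[Section~I.5]{m:sfh}. Expand
$s_\nu(x\vt a)$ by the first formula of Theorem~\ref{thm:hook}, apply
$\Delta$, and expand $S_\pi$ and $S_\si$ by the second formula. A nonzero
term has $\la\subseteq\pi\subseteq\ga\subseteq\nu$ and
$\mu\subseteq\si\subseteq\ga$.
\end{proof}

\subsection{Supertableaux}

From now on we fix $n$ and let $x=(x_1,\dots,x_n)$. A {\it supertableau\/}
$T$ of shape $\nu/\mu$ consists of two pieces, separated by a partition
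$\si$ with $\mu\subseteq\si\subseteq\nu$. The outer piece is a reverse
tableau of shape $\nu/\si$ with entries in $\{1,\dots,n\}$. The inner piece
is a filling of $\si/\mu$ by $1',\dots,n'$ with strictly increasing rows
and weakly increasing columns. Primes are ignored in subscripts.

\begin{prop}\label{prop:super}
We have
\[
\sum_{\ell(\la)\le n}\wh c_{\la\mu}^{\;\nu}(a)\,s_\la(x\vt a)
=\sum_T\prod_{\al\ \text{\rm unprimed}}\big(x_{T(\al)}-a_{T(\al)-c(\al)}\big)
\prod_{\al\ \text{\rm primed}}\big(a_{T(\al)-c(\al)}-a_{T(\al)}\big),
\]
where $T$ runs over the supertableaux of shape $\nu/\mu$.
\end{prop}

\begin{proof}
Restrict the first tensor factor in \eqref{delta} to $n$ variables. Then
$\Delta(H)$ becomes $H'H''$, where $H'=\prod_{i=1}^n(z-a_i)/(z-x_i)$ and
$H''=1\ot H$. For $r=0,\dots,n$ consider the monic families
\[
F^{(r)}_k=H'H''\,(z-x_1)\cdots(z-x_r)\,u_{k+r},\qquad
G^{(r)}_k=H''\,(z-a_1)\cdots(z-a_r)\,u_{k+r}.
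\]
We have $F^{(n)}=G^{(n)}$, and Proposition~\ref{prop:det} gives
\[
D_\nu(F^{(0)})=\Delta\big(s_\nu(x\vt a)\big),\qquad
D_\mu(G^{(0)})=1\ot s_\mu(x\vt a).
\]
Since $(z-b)\,u_{k+r}=u_{k+r-1}+(a_{k+r}-b)\,u_{k+r}$ for any $b$,
\[
F^{(r)}_k=F^{(r-1)}_k+(a_{k+r}-x_r)\,F^{(r-1)}_{k+1},\qquad
G^{(r)}_k=G^{(r-1)}_k+(a_{k+r}-a_r)\,G^{(r-1)}_{k+1}.
\]
Expand $D_\nu(F^{(0)})$ along the chain
$F^{(0)},\dots,F^{(n)}=G^{(n)},\dots,G^{(0)}$. By \eqref{hor}, the passage
from $F^{(r-1)}$ to $F^{(r)}$ removes a horizontal strip with the box
weights $x_r-a_{r-c(\al)}$; label it $r$. By \eqref{ver}, the passage from
$G^{(r)}$ to $G^{(r-1)}$ removes a vertical strip with the box weights
$a_{r-c(\al)}-a_r$; label it $r'$. From the outside inwards, the labels are
$1,\dots,n,n',\dots,1'$. So the sequences of strips leading from $\nu$ to
$\mu$ are the supertableaux of shape $\nu/\mu$. It remains to take the
coefficient of $1\ot s_\mu(x\vt a)$.
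\end{proof}

The sum over $T$ in Proposition~\ref{prop:super} is the skew double Schur
function $s_{\nu/\mu}(x\vt a)$ of \cite{m:cr}. To extract
$\wh c_{\la\mu}^{\;\nu}(a)$ from it, we have to expand the polynomials
\begin{equation}\label{tilde}
\wt s_\theta(x\vt a)=\sum_T\prod_{\al\in\theta}
\big(x_{T(\al)}-a_{T(\al)-c(\al)}\big)
\end{equation}
in the basis \eqref{alt}. Here $T$ runs over the reverse tableaux of a skew
shape $\theta$ with entries in $\{1,\dots,n\}$.

\subsection{Barred tableaux and the second rule}

We begin with the known symmetry of \eqref{tilde}. The proof uses the
splitting into paired and free boxes due to Bender and Knuth~\cite{bk:ep}.

\begin{lem}\label{lem:two}
For any skew diagram $\theta$ and $1\le k<n$, the sum of the terms of
\eqref{tilde} with all entries in $\{k,k+1\}$ is symmetric in $x_k$ and
$x_{k+1}$. Consequently, $\wt s_\theta(x\vt a)$ is a symmetric polynomial.
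\end{lem}

\begin{proof}
We may assume that no column has more than two boxes. A column with two
boxes has a forced filling. If its upper box has content $c$, it
contributes the symmetric factor $(x_{k+1}-a_{k+1-c})(x_k-a_{k+1-c})$.

In each row, the boxes which are alone in their columns form a run, with
the forced entries $k+1$ on its left and the forced entries $k$ on its
right. So the runs are filled independently. For a run with contents
$c,\dots,c+m-1$ put $b_s=a_{k+1-c-s}$ and $P(z)=(z-b_0)\cdots(z-b_m)$. Its
contribution is the telescoping sum
\[
\sum_{s=0}^m(x_{k+1}-b_0)\cdots(x_{k+1}-b_{s-1})\,
(x_k-b_{s+1})\cdots(x_k-b_m)
=\frac{P(x_{k+1})-P(x_k)}{x_{k+1}-x_k},
\]
which is symmetric. For the last claim, group the terms of \eqref{tilde} by
fixing all entries other than $k$ and $k+1$. The remaining boxes form a
skew diagram, to which the first claim applies.
\end{proof}

Write $\al\prec\be$ if $\al$ is in a column to the left of $\be$, or is
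below $\be$ in the same column. A {\it barred\/} reverse tableau or
supertableau has bars on some of its unprimed entries, subject to the
lattice condition: when the barred entries are read in the order $\prec$,
every initial segment contains at least as many $k$'s as $(k+1)$'s, for all
$k$. Its {\it type\/} is the partition whose $k$-th part is the number of
barred $k$'s. Let $\rho(\al)_k$ be the number of barred $k$'s which precede
the box $\al$, and set
\[
\wgt(T)=\prod_{\substack{\al\ \text{unprimed},\\ \text{unbarred}}}
\big(a_{T(\al)-\rho(\al)_{T(\al)}}-a_{T(\al)-c(\al)}\big)
\prod_{\al\ \text{primed}}\big(a_{T(\al)-c(\al)}-a_{T(\al)}\big).
\]
The next statement is a case of the Molev--Sagan rule \cite{ms:lr}.

\begin{prop}\label{prop:bar}
For $\ell(\la)\le n$, the coefficient of $s_\la(x\vt a)$ in
$\wt s_\theta(x\vt a)$ is the sum of $\wgt(T)$ over the barred reverse
tableaux $T$ of shape $\theta$ and type $\la$ with entries in
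$\{1,\dots,n\}$.
\end{prop}

\begin{proof}
For $\rho\in\ZZ_{\ge0}^n$ put $M_\rho=\prod_i(x_i\vt a)^{\rho_i+n-i}$. Let
$\Alt$ denote the signed sum over all permutations of $x_1,\dots,x_n$,
divided by $\prod_{i<j}(x_i-x_j)$. Then $\Alt(M_\la)=s_\la(x\vt a)$ for a
partition $\la$. Since $\wt s_\theta(x\vt a)$ is symmetric, it equals
$\Alt\big(M_\varnothing\,\wt s_\theta(x\vt a)\big)$. By \eqref{step},
\begin{equation}\label{bar}
(x_i-b)\,M_\rho=M_{\rho+e_i}+(a_{i-\rho_i}-b)\,M_\rho,
\end{equation}
where $e_i$ is the $i$-th unit vector.

For each $T$ in \eqref{tilde}, multiply $M_\varnothing$ by the linear
factors of $T$ in the order $\prec$. Use \eqref{bar} at each box, and bar
the entry when the first summand is chosen. {\it Stop expanding a term as
soon as its index $\rho$ is not a partition.} The terms which are never
stopped are the $\wgt(T)\,M_\la$, where $T$ is a barred reverse tableau and
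$\la$ is its type. So it suffices to show that $\Alt$ kills the sum of the
stopped terms.

Suppose that a term is stopped at the box $\al=(i,j)$. Then $T(\al)=k+1$
and $\rho_{k+1}=\rho_k+1$ for some $k\ge1$, so $M_\rho$ is symmetric in
$x_k$ and $x_{k+1}$. The term has the form
\[
C\,M_\rho\prod_{\be\succ\al}\big(x_{T(\be)}-a_{T(\be)-c(\be)}\big),
\]
where $C\in\QQ[a]$ and $\rho$ depend only on the entries and bars in the
boxes $\be\preceq\al$. The entries $k$ and $k+1$ of $T$ occupy a skew
diagram $\zeta$. Let $\eta$ be the part of $\zeta$ strictly to the right of
column $j$. It is a skew diagram, and it consists of all the boxes of
$\zeta$ which follow $\al$, because the entries above $\al$ exceed $k+1$.

We claim that refilling $\eta$ by an arbitrary reverse tableau with entries
$k,k+1$ leaves $T$ a reverse tableau. The only possible conflict is between
an entry $k$ in column $j$, necessarily in the box $(i+1,j)$, and a new
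entry $k+1$ in $(i+1,j+1)\in\eta$. But then $\zeta$ contains $(i,j)$ and
$(i+1,j+1)$, hence also $(i,j+1)$. So every reverse filling of $\eta$ has
$k$ in the box $(i+1,j+1)$, and the claim follows.

The stopped terms thus fall into classes whose members differ only in the
filling of $\eta$. By Lemma~\ref{lem:two}, the sum over a class is
symmetric in $x_k$ and $x_{k+1}$, and so $\Alt$ kills it.
\end{proof}

\begin{thm}\label{thm:second}
For all partitions $\la,\mu,\nu$ and every $n\ge\ell(\la)$,
\[
\wh c_{\la\mu}^{\;\nu}(a)=\sum_T\wgt(T),
\]
where $T$ runs over the barred supertableaux of shape $\nu/\mu$ and type
$\la$ in the symbols $1,1',\dots,n,n'$.
\end{thm}

\begin{proof}
In Proposition~\ref{prop:super} fix the primed piece of $T$, of shape
$\si/\mu$. The unprimed pieces sum to $\wt s_{\nu/\si}(x\vt a)$. Apply
Proposition~\ref{prop:bar} and compare the coefficients of $s_\la(x\vt a)$.
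\end{proof}

\begin{remark}
In \cite[Theorem~4.6]{m:cr} the same sum is sorted by the chain of
partitions from $\varnothing$ to $\la$ which the barred entries record.
There $n$ is taken to be at least the length of each column of $\nu/\mu$,
and we see that this is unnecessary. The condition $n\ge\ell(\la)$ is tacit
in \cite{m:cr} and cannot be dropped: for $\nu=(2,1)$, $\mu=(1)$,
$\la=(1^2)$ and $n=1$ the sum is empty, whereas the coefficient is $1$.
\qed
\end{remark}

\begin{example}
Let $\nu=(2^2)$, $\la=(2)$ and $\mu=(1)$. In Theorem~\ref{thm:first} we
must have $\ga=\nu$. The pairs $(\pi,\si)=((2),(2))$ and $((2,1),(1))$
contribute $a_0$ and $-a_1$. In Theorem~\ref{thm:second} we may take $n=1$.
The only tableau has $1'$ in the box $(1,2)$ and two barred $1$'s in the
second row. Both rules give $a_0-a_1$.
\qed
\end{example}

\begin{example}
Let $\nu=(1^m)$, $\mu=(1^l)$ and $\la=(1)$ with $l<m$, and take $n=1$. The
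only tableau has a barred $1$ at the bottom and $1'$ elsewhere, so
\[
\wh c_{(1)(1^l)}^{\;(1^m)}(a)=\prod_{i=l+1}^{m-1}(a_i-a_1),
\]
as in \cite[Example~4.5]{m:cr}.
\qed
\end{example}

\end{document}
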